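\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Module categories via the internal Hom]
{A short proof of the classification of module categories over graded
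fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a fusion category graded by a finite group $G$, with trivial
component $\D$. We give a short proof of the theorem of Meir and
Musicantov which describes the indecomposable $\C$-module categories by
$\D$-module categories and cohomological data, and of their criterion for
equivalence. Both follow from one observation: the nonzero homogeneous
components of the internal Hom between two simple objects are invertible
bimodules.
\end{abstract}
\maketitle

\section{Introduction}

Let $\C=\bigoplus_{g\in G}\C_g$ be a fusion category, faithfully graded by
a finite group $G$. Put $\D=\C_e$, and $\C_S=\bigoplus_{g\in S}\C_g$ for
$S\subseteq G$. Meir and Musicantov \cite{MM} showed how to build all module
categories over $\C$ from those over $\D$, and Galindo \cite{G} obtained
closely related results independently. In this paper we reach the
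classification of \cite{MM} by a shorter route. It consists of the three
theorems below, the first of which is a reduction to subgroups.

\begin{thm}\label{thm:structure}
Every indecomposable $\C$-module category is equivalent to
$\C\boxtimes_{\C_H}\N$ for some subgroup $H<G$ and some $\C_H$-module
category $\N$ which is indecomposable over $\D$.
\end{thm}

Let then $\N$ be an indecomposable $\D$-module category, and let
$\Gamma=\Aut_\D(\N)$ be the group of isomorphism classes of its module
autoequivalences. For the action of $\D$ to extend to $\C_H$, the group $H$
must \emph{act trivially} on $\N$, meaning that $\C_h\boxtimes_\D\N\simeq\N$
as $\D$-module categories for all $h\in H$. This is the zeroth obstruction.
When it vanishes there is an outer action $\rho:H\to\Out(\Gamma)$, and the
first obstruction is the problem of lifting it to an action $\Phi$. A lifting
gives a cocycle $O_2\in Z^2(H,Z(\Gamma))$, the second obstruction. A solution
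of $\partial v=O_2$ gives a cocycle $O_3\in Z^3(H,k^*)$, the third
obstruction. The main theorem says that there are no others.

\begin{thm}\label{thm:main}
Up to equivalence, the indecomposable $\C$-module categories are exactly the
categories $\M(\N,H,\Phi,v,\beta)$ constructed in Section \ref{sec:third},
where
\begin{enumerate}
\item $\N$ is an indecomposable $\D$-module category, and $H<G$ acts
trivially on $\N$;
\item $\Phi:H\to\Aut(\Gamma)$ is a homomorphism lifting $\rho$;
\item $v$ runs over the solutions of $\partial v=O_2$ modulo coboundaries,
which form a torsor over $H^1(H,Z(\Gamma))$ if there are any;
\item $\beta$ runs over the solutions of $\partial\beta=O_3$ modulo
coboundaries, which form a torsor over $H^2(H,k^*)$ if there are any.
\end{enumerate}
\end{thm}

Since $O_3$ depends on the cochain $v$, one representative is to be taken in
each class in (3). Any choice of representatives will do.

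A tuple can be transported along an equivalence of $\D$-module categories
$F:\C_g\boxtimes_\D\N\to\N'$, with a tuple
$(\N',gHg^{-1},\Phi',v',\beta')$ as the result (see Section \ref{sec:iso}).
This accounts for all repetitions in the list.

\begin{thm}\label{thm:iso}
Two tuples give equivalent $\C$-module categories if and only if the second
is the transport of the first along some such $F$, for some $g\in G$.
\end{thm}

The earlier treatments known to us are \cite{MM}, \cite{G}, and the paper
\cite{MCM} of Mej\'ia Casta\~no and Mombelli, which also covers exact module
categories over finite tensor categories. Each has two stages. First one shows
that $G$ permutes the $\D$-summands of a module category through the
operations $\C_g\boxtimes_\D-$. This uses the invertibility of the bimodule
categories $\C_g$ \cite[Theorem 6.1]{ENO2} or, in \cite{G}, a 2-equivalence
for module categories graded by $G$-sets. Then one classifies the
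$\C_H$-actions on a summand. In \cite{MM} this is done by obstruction theory
for functors on iterated relative tensor products, in \cite{G} by graded
tensor functors into a dual category, and in \cite{MCM} by constructing module
constraints from bimodules and verifying the pentagon axiom.

We replace both stages by Lemma \ref{lem:key}, whose proof is a few lines long.
It says that composition of internal Homs between simple objects is an
isomorphism on nonzero homogeneous components. Applied to one simple object, it
shows that its endomorphism algebra is strongly graded by a subgroup $H$. The
tuple is then the multiplication table of this algebra, which gives Theorems
\ref{thm:structure} and \ref{thm:main}. Applied to two simple objects, it shows
that their algebras are conjugate, which gives Theorem \ref{thm:iso}. The proof
needs no extension theory of fusion categories and no dual categories, and no
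module constraint is ever constructed. Relative tensor products of categories
enter only to put the results in the language of \cite{MM}. The characteristic
of the ground field plays no role.

Section \ref{sec:prelim} lists the general facts that we use. Section
\ref{sec:zero} contains the lemma and the proof of Theorem
\ref{thm:structure}. Theorem \ref{thm:main} is proved in Sections
\ref{sec:two} and \ref{sec:third}, and Theorem \ref{thm:iso} in Section
\ref{sec:iso}.

\begin{rem*}
The contribution here is the route, and several ingredients have earlier
sources. The graded algebra, the sequence \eqref{eq:seq} and the reading of the
obstructions in terms of bimodules appear in \cite[Section 8]{MM}, as a
reinterpretation of the classification proved earlier in that paper. They are
developed in \cite{MCM}, where the equivalence criterion is expressed by
conjugation with a bimodule. The proof of Lemma \ref{lem:key} is a graded
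version of a step in the proof of Ostrik's theorem \cite{O1}. Passing to a
graded endomorphism algebra is the method of Dade's Clifford theory \cite{D2},
and Proposition \ref{prop:converse}(1) is a form of Dade's theorem \cite{D1};
see \cite[Section 5]{OU} for strongly graded algebras in tensor categories. The
cocycle computations are the classical ones for group extensions and strongly
graded rings.
\end{rem*}

\section{Preliminaries}\label{sec:prelim}

The field $k$ is algebraically closed. Module categories are semisimple with
finitely many simple objects, and are left module categories unless stated
otherwise. Each is a direct sum of indecomposable ones. We suppress
associativity constraints, and all cochains are normalized. For an algebra $B$,
we write $\Mod_\R B$ for the category of right $B$-modules lying in $\R$. An
$A'$-$A$-bimodule $P$ is \emph{invertible} if there is an $A$-$A'$-bimodule
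$P^{-1}$ with $P\otimes_AP^{-1}\cong A'$ and $P^{-1}\otimes_{A'}P\cong A$ as
bimodules.

We use four general facts, valid over any fusion category $\E$. None of them
involves a grading.

\smallskip
(F1) \cite[Section 7.9]{EGNO}. For objects $M,N$ of an $\E$-module category,
the internal Hom $[M,N]\in\E$ is defined by
$\Hom(X,[M,N])=\Hom(X\otimes M,N)$. There is an associative and unital
composition $[M_2,M_3]\otimes[M_1,M_2]\to[M_1,M_3]$, natural in $M_3$. There are
canonical isomorphisms $[M,X\otimes N]\cong X\otimes[M,N]$, under which
replacing $M_3$ by $X\otimes M_3$ tensors the composition map with $\id_X$. In
$\Mod_\E B$ we have $[B,V]=V$, and $[B,B]=B$ as algebras.

\smallskip
(F2) \cite{O1}, \cite[Theorem 7.10.1]{EGNO}. If $M$ is a nonzero object of an
indecomposable $\E$-module category $\eL$, then
$[M,-]:\eL\to\Mod_\E[M,M]$ is an equivalence of module categories.

\smallskip
(F3) \cite[Proposition 7.11.1]{EGNO}. If $\Mod_\E B$ is semisimple, then module
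functors from it to an $\E$-module category $\R$ correspond to left $B$-modules
$P$ in $\R$, by $P\mapsto-\otimes_BP$. The inverse correspondence is evaluation
at $B$.

\smallskip
(F4) \cite[Theorem 3.3]{DSS}. For a right $\E$-module category $\R$, the functor
$X\boxtimes V\mapsto X\otimes V$ identifies $\R\boxtimes_\E\Mod_\E B$ with
$\Mod_\R B$.

\smallskip
Call an algebra $A\in\D$ a \emph{division algebra} if $\Mod_\D A$ is semisimple
and $A$ is a simple object in it, so that $\End_A(A)=\Hom(\one,A)=k$. By (F2),
applied to a simple object, every indecomposable $\D$-module category is of the
form $\N=\Mod_\D A$ for a division algebra $A$. We fix one such model in each
equivalence class. The letters $A,A'$ will always denote the algebras chosen for
$\N,\N'$.

\section{Decomposition of the internal Hom. The zeroth obstruction}
\label{sec:zero}

Write $X_g$ for the component of $X\in\C$ in $\C_g$. Let $\eL$ be a $\C$-module
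category. For $M,N\in\eL$, the component $[M,N]_e$ is the internal Hom of $\eL$
viewed over $\D$. Put $A_M=[M,M]_e$. Each $[M,N]_g$ is an $A_N$-$A_M$-bimodule.

\begin{lem}\label{lem:key}
Let $M_1,M_2,M_3\in\eL$, with $M_3$ simple and $[M_2,M_3]_g\neq0$. Then for
every $h\in G$ composition gives an isomorphism of bimodules
\[
[M_2,M_3]_g\otimes_{A_{M_2}}[M_1,M_2]_h\longrightarrow[M_1,M_3]_{gh}.
\]
\end{lem}

\begin{proof}
By hypothesis there is a nonzero morphism $X\otimes M_2\to M_3$ with
$X\in\C_g$, so $M_3$ is a direct summand of $X\otimes M_2$. The displayed map is
defined for every object $M_3$ and is natural in it, so it suffices to treat
$M_3=X\otimes M_2$. By (F1) the map is then the canonical isomorphism
\[
X\otimes A_{M_2}\otimes_{A_{M_2}}[M_1,M_2]_h\longrightarrow
X\otimes[M_1,M_2]_h.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:inv}
If $M,N$ are simple and $[M,N]_g\neq0$, then $[M,N]_g$ is an invertible
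$A_N$-$A_M$-bimodule, with inverse $[N,M]_{g^{-1}}$.
\end{cor}

\begin{proof}
The lemma gives $[M,N]_g\otimes_{A_M}[N,M]_{g^{-1}}\cong A_N$. In particular
$[N,M]_{g^{-1}}\neq0$, so the lemma also applies to the product in the other
order.
\end{proof}

An \emph{extension} of $A$ by a subgroup $H<G$ is an algebra $B\in\C_H$ with
$B_e=A$, such that the multiplication $B_a\otimes_AB_b\to B_{ab}$ is an
isomorphism for all $a,b\in H$. Each $B_h$ with $h\in H$ is then an invertible
$A$-bimodule. An isomorphism of extensions is an algebra isomorphism which is
the identity on $A$.

\begin{prop}\label{prop:direct}
Let $\eL$ be an indecomposable $\C$-module category, and let $\N=\Mod_\D A$ be
one of its indecomposable summands over $\D$. Then $\eL\simeq\Mod_\C B$ for an
extension $B$ of $A$ by some subgroup $H$.
\end{prop}

\begin{proof}
Let $M\in\N$ be the simple object $A$, and put $B=[M,M]\in\C$. Then $B_e=A$, and
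$\eL\simeq\Mod_\C B$ by (F2). Let $H=\{h:B_h\neq0\}$. By Corollary
\ref{cor:inv}, $H$ is closed under inverses and $B_h$ is invertible for
$h\in H$. By Lemma \ref{lem:key}, multiplication is an isomorphism
$B_a\otimes_AB_b\to B_{ab}$ for $a,b\in H$. Hence $B_{ab}\neq0$, and $H$ is a
subgroup.
\end{proof}

Conversely, every extension arises in this way.

\begin{prop}\label{prop:converse}
Let $B$ be an extension of $A$ by $H$.
\begin{enumerate}
\item The functor $V\mapsto V_e$ is an equivalence of $\D$-module categories
$\Mod_{\C_H}B\to\Mod_\D A$.
\item $\Mod_\C B$ is semisimple and indecomposable, and $B$ is a simple object
in it.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We check that $W\mapsto W\otimes_AB$ is an inverse. Clearly
$(W\otimes_AB)_e=W$. The action map $V_e\otimes_AB\to V$ is a natural
transformation of right exact functors of $V$. For $V=X\otimes B$ with
$X\in\C_h$ and $h\in H$, it is $\id_X$ tensored with the isomorphism
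$B_{h^{-1}}\otimes_AB\to B$. Every $V$ is the cokernel of a map between sums of
such free modules, so the action map is always an isomorphism.

(2) Free modules are projective, since $\Hom_B(X\otimes B,-)=\Hom_\C(X,-)$.
Every module is a direct sum of modules supported on single cosets $gH$. Let $V$
be such a module, choose $0\neq X\in\C_g$, and put $W=X^*\otimes V$. Then $W$
lies in $\Mod_{\C_H}B$, which is semisimple by (1), so $W$ is a summand of the
free module $W\otimes B$. Since $\one$ is a summand of $X\otimes X^*$, the
module $V$ is a summand of $X\otimes W$, hence of $X\otimes W\otimes B$. Thus
every module is projective, and $\Mod_\C B$ is semisimple. The object $B$ is
simple because $\End_B(B)=\Hom(\one,A)=k$. Every simple module is a summand of
$Y\otimes B$ for a simple $Y\in\C$, so there are finitely many of them and
$\Mod_\C B$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
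By Proposition \ref{prop:direct} and (F4), an indecomposable module category has
the form $\Mod_\C B\simeq\C\boxtimes_{\C_H}\Mod_{\C_H}B$. The last factor is
indecomposable over $\D$ by Proposition \ref{prop:converse}(1).
\end{proof}

It remains to list the extensions of $A$. The next lemma expresses their
components in terms of $\N$. By (F4) we have
$\C_g\boxtimes_\D\N=\Mod_{\C_g}A$.

\begin{lem}\label{lem:dict}
The assignment $P\mapsto\psi_P=-\otimes_AP^{-1}$ is a bijection, on isomorphism
classes, from invertible $A'$-$A$-bimodules in $\C_g$ to equivalences of
$\D$-module categories $\C_g\boxtimes_\D\N\to\N'$.
\end{lem}

\begin{proof}
We work with the inverse functors. The category $\Mod_\C A$ is semisimple by
Proposition \ref{prop:converse} with $H=\{e\}$. By (F3), the module functors
$\N'\to\Mod_{\C_g}A$ are the functors $-\otimes_{A'}P$, for $A'$-$A$-bimodules
$P\in\C_g$. If $P$ is invertible, this functor is an equivalence. Conversely,
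suppose that it is an equivalence. It sends $A'$ to $P$ and preserves internal
Homs over $\D$. So $P$ is simple in $\Mod_\C A$, and the left action identifies
$A'$ with $[P,P]_e$. Hence $P=[A,P]_g$ is invertible by Corollary \ref{cor:inv}.
\end{proof}

Let $\Lambda$ be the group, under $\otimes_A$, of isomorphism classes of
invertible $A$-bimodules lying in a single component of $\C$. Since
$\psi_P\psi_Q=\psi_{P\otimes_AQ}$, the lemma gives an exact sequence
\begin{equation}\label{eq:seq}
1\longrightarrow\Gamma\longrightarrow\Lambda\xrightarrow{\ \deg\ }G_\N
\longrightarrow1,\qquad G_\N=\{g:\C_g\boxtimes_\D\N\simeq\N\}.
\end{equation}
An extension $B$ of $A$ by $H$ defines a \emph{splitting} over $H$, that is, a
homomorphism $s:H\to\Lambda$ with $\deg s(h)=h$: take $s(h)$ to be the class of
$B_h$. In particular $H\subseteq G_\N$. This is the zeroth obstruction.

\section{The first two obstructions}\label{sec:two}

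Fix $H<G_\N$. In this section we list the splittings over $H$. Conjugation in
$\Lambda$ defines the outer action $\rho:H\to\Out(\Gamma)$. A splitting $s$
lifts it to the action $\Phi(h)(\gamma)=s(h)\gamma s(h)^{-1}$.

Conversely, let $\Phi:H\to\Aut(\Gamma)$ be a homomorphism lifting $\rho$. Fix
elements $t_h\in\Lambda$ of degree $h$ which act on $\Gamma$ by $\Phi(h)$, with
$t_e=1$, and put
\[
O_2(a,b)=t_at_bt_{ab}^{-1}.
\]
This element of $\Gamma$ acts trivially on $\Gamma$, so it lies in $Z(\Gamma)$.
Expanding $(t_at_b)t_c=t_a(t_bt_c)$ gives
\[
O_2(a,b)\,O_2(ab,c)=\Phi(a)(O_2(b,c))\,O_2(a,bc),
\]
so $O_2$ is a 2-cocycle.

The other families of elements of degree $h$ acting by $\Phi(h)$ are
$s(h)=v(h)^{-1}t_h$, with $v\in C^1(H,Z(\Gamma))$. For such a family
\[
s(a)s(b)s(ab)^{-1}=O_2(a,b)\,\partial v(a,b)^{-1}.
\]
Therefore \emph{splittings over $H$ correspond bijectively to pairs $(\Phi,v)$
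with $\partial v=O_2$}. For a given $\Phi$ the solutions $v$, if there are any,
form a torsor over $Z^1(H,Z(\Gamma))$, and their classes modulo coboundaries
form a torsor over $H^1(H,Z(\Gamma))$. For $z\in Z(\Gamma)$ we have
$zs(h)z^{-1}=\partial z(h)^{-1}s(h)$. So multiplying $v$ by $\partial z$ amounts
to conjugating $s$ by $z$.

To see that this is harmless, we define conjugation of extensions. Let
$P\in\C_g$ be an invertible $A'$-$A$-bimodule. Choose the isomorphisms
$\epsilon:P^{-1}\otimes_{A'}P\to A$ and $\eta:P\otimes_AP^{-1}\to A'$ to form an
adjoint equivalence, so that $\eta\otimes\id_P=\id_P\otimes\epsilon$. This
determines $(P^{-1},\epsilon,\eta)$ up to a unique isomorphism. For an extension
$B$ of $A$ by $H$, put
\[
{}^PB=P\otimes_AB\otimes_AP^{-1}.
\]
We multiply in ${}^PB$ by applying $\epsilon$ and then multiplying in $B$, and we
identify $({}^PB)_e$ with $A'$ by $\eta$. Then ${}^PB$ is an extension of $A'$ by
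$gHg^{-1}$, with splitting $ghg^{-1}\mapsto Ps(h)P^{-1}$.

\begin{lem}\label{lem:conj}
The functor $V\mapsto V\otimes_AP^{-1}$ is an equivalence of $\C$-module
categories $\Mod_\C B\to\Mod_\C{}^PB$.
\end{lem}

\begin{proof}
By means of $\epsilon$ we have
$(V\otimes_AP^{-1})\otimes_{A'}{}^PB\cong V\otimes_AB\otimes_AP^{-1}$. So a
$B$-action on $V$ gives a ${}^PB$-action on $V\otimes_AP^{-1}$. The same
construction with $\eta$ gives the inverse functor $-\otimes_{A'}P$. Both
commute with tensoring on the left by objects of $\C$.
\end{proof}

\section{The third obstruction}\label{sec:third}

Fix the splitting $s$ given by $(\Phi,v)$. We now list the extensions with this
splitting. Fix bimodules $B_h$ in the classes $s(h)$, with $B_e=A$, and bimodule
isomorphisms $m_{a,b}:B_a\otimes_AB_b\to B_{ab}$, where $m_{e,b}$ and $m_{a,e}$
are the actions of $A$.

An invertible bimodule has the same endomorphisms as the bimodule $A$, and these
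are scalars because $\End_A(A)=k$. So there are scalars $O_3(a,b,c)\in k^*$ with
\[
m_{ab,c}\circ(m_{a,b}\otimes\id)
=O_3(a,b,c)\;m_{a,bc}\circ(\id\otimes m_{b,c}).
\]
Passing from the bracketing $((ab)c)d$ to $a(b(cd))$ in the two possible ways
gives
\[
O_3(a,b,c)\,O_3(a,bc,d)\,O_3(b,c,d)=O_3(ab,c,d)\,O_3(a,b,cd),
\]
so $O_3$ is a 3-cocycle.

Any other choice of the isomorphisms has the form $\beta(a,b)m_{a,b}$ with
$\beta\in C^2(H,k^*)$, and it replaces $O_3$ by $O_3/\partial\beta$. Hence it
makes $\bigoplus_{h\in H}B_h$ an associative algebra exactly when
$\partial\beta=O_3$. Every extension with splitting $s$ is isomorphic to one of
these algebras. An isomorphism between the extensions given by $\beta$ and
$\beta'$ is a bimodule map, so it is a scalar $\zeta(h)$ on each $B_h$, with
$\zeta(e)=1$. Such a family of scalars is multiplicative exactly when
$\beta=\beta'\,\partial\zeta$. Together with Section \ref{sec:two}, this proves
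the following.

\begin{prop}\label{prop:tuples}
Let $H<G_\N$. Isomorphism classes of extensions of $A$ by $H$ correspond
bijectively to triples $(\Phi,v,\beta)$, where $\Phi$ is a homomorphism lifting
$\rho$, $v$ is a solution of $\partial v=O_2$, and $\beta$ is a solution of
$\partial\beta=O_3$ taken modulo coboundaries. For given $(\Phi,v)$ the classes
$\beta$, if there are any, form a torsor over $H^2(H,k^*)$.
\end{prop}

If $B$ is the extension corresponding to $(\Phi,v,\beta)$, we define
\[
\M(\N,H,\Phi,v,\beta)=\Mod_\C B.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
These categories are indecomposable module categories by Proposition
\ref{prop:converse}. Every indecomposable module category is among them, by
Propositions \ref{prop:direct} and \ref{prop:tuples}. Finally, conjugation by
$z\in Z(\Gamma)$ takes the extensions belonging to $(\Phi,v)$ onto those
belonging to $(\Phi,v\,\partial z)$, and by Lemma \ref{lem:conj} it does not
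change the module category. So one $v$ from each class suffices.
\end{proof}

\begin{rem}
These are the obstructions of \cite[Sections 4 and 5]{MM}, up to the convention
of inverting a cocycle. By Lemma \ref{lem:dict}, choosing $t_h$ is choosing an
equivalence $\psi_h:\C_h\boxtimes_\D\N\to\N$, and conjugation by $t_h$ is the map
$\gamma\mapsto\psi_h(1\boxtimes\gamma)\psi_h^{-1}$. The functor
$\psi_a(1\boxtimes\psi_b)$ is given by the bimodule $t_at_b$, so $O_2(a,b)$
compares it with $\psi_{ab}$. Once $t$ is replaced by $s$, the maps $m_{a,b}$ are
isomorphisms between these two functors, and $O_3$ is the defect of their
pentagon. The extension data of \cite{ENO2}, in terms of which \cite{MM} presents
$\C$, enter through the tensor product and the associativity constraint that
they define.
\end{rem}

\section{The isomorphism condition}\label{sec:iso}

Let $B$ be the extension of a tuple $(\N,H,\Phi,v,\beta)$, and let
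$F:\C_g\boxtimes_\D\N\to\N'$ be an equivalence of $\D$-module categories. By
Lemma \ref{lem:dict}, $F\cong\psi_P$ for an invertible $A'$-$A$-bimodule
$P\in\C_g$, unique up to isomorphism. The \emph{transport} of the tuple along $F$
is the tuple $(\N',gHg^{-1},\Phi',v',\beta')$ of the extension ${}^PB$. For
instance $\Phi'(ghg^{-1})=\nu\Phi(h)\nu^{-1}$, where
$\nu:\Gamma\to\Aut_\D(\N')$ sends $\gamma$ to $F(1\boxtimes\gamma)F^{-1}$.

This agrees with the transport of structure in \cite[Section 6]{MM}. Indeed
$(V\otimes_AP^{-1})_e=F(V_g)$, so the equivalence of Lemma \ref{lem:conj}
restricts to $F$ on the summand $\C_g\boxtimes_\D\N$ of $\Mod_\C B$.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Transport preserves the module category by Lemma \ref{lem:conj}. Conversely, let
$B$ and $B'$ be extensions of $A$ by $H$ and of $A'$ by $H'$, and suppose that
$\Mod_\C B\simeq\Mod_\C B'$. By Proposition \ref{prop:converse}, this category
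contains simple objects $M,M'$ with $[M,M]=B$ and $[M',M']=B'$. By (F2) we can
choose $g$ with $P=[M,M']_g\neq0$. By Corollary \ref{cor:inv}, $P$ is an
invertible $A'$-$A$-bimodule with $P^{-1}=[M',M]_{g^{-1}}$, and we may take
$\epsilon$ and $\eta$ to be the composition maps.

Composition is associative, so it defines an algebra map ${}^PB\to B'$ which is
the identity on $A'$. For $h\in H$ its component of degree $ghg^{-1}$ is
\begin{align*}
[M,M']_g\otimes_A[M,M]_h\otimes_A[M',M]_{g^{-1}}
&\longrightarrow[M,M']_g\otimes_A[M',M]_{hg^{-1}}\\
&\longrightarrow[M',M']_{ghg^{-1}},
\end{align*}
and both arrows are isomorphisms by Lemma \ref{lem:key}. In particular
$gHg^{-1}\subseteq H'$. Exchanging $M$ and $M'$ gives $g^{-1}H'g\subseteq H$.
Hence ${}^PB\to B'$ is an isomorphism of extensions. By Proposition
\ref{prop:tuples}, the tuple of $B'$ is the transport of the tuple of $B$ along
$\psi_P$.
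\end{proof}

\begin{rem}
For $\C=\mathrm{Vec}_G^\omega$ and $\D=\mathrm{Vec}$ we have $A=\one$,
$\Gamma=1$, $\Lambda=G$ and $O_3=\omega^{-1}|_H$. The extensions are the twisted
group algebras of subgroups. Theorem \ref{thm:main} becomes Ostrik's list
\cite{O2}. Theorem \ref{thm:iso} becomes Natale's criterion \cite{N}, that two of
these algebras give the same module category exactly when they are conjugate by
an invertible object of $\C$.
\end{rem}

\end{document}
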